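\documentclass[12pt,a4paper]{amsart}

\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\mbR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\def\d{\partial}
\newcommand{\oF}{\overline F}
\newcommand{\tS}{\widetilde S}
\newcommand{\cG}{\mathcal G}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Integrable equations of Whitham type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37K10, 35Q53, 76B15}

\begin{document}

\begin{abstract}
We determine the Fourier multipliers $L$ for which the equation $u_t+uu_x+Lu_x=0$ has a conservation law besides the mass, the momentum and the energy. The symbol of $L$ is analytic away from the origin, and at the origin it may be nonsmooth or unbounded. The conservation law may be nonlocal. The answer consists of four equations: KdV, Intermediate Long Wave, Benjamin-Ono and reduced Ostrovsky. In particular, we decide which of the fractional KdV equations are integrable.
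\end{abstract}

\maketitle

\section{Introduction}

Let $c(k)$ be a real even function on $\mbR\setminus\{0\}$, and let $L$ be the operator defined by $Le^{ikx}=c(k)e^{ikx}$. G.~Whitham (\cite{Whi67}) proposed the equation
\begin{gather}\label{eq:Whitham}
u_t+uu_x+Lu_x=0
\end{gather}
as the simplest nonlinear model for waves with a prescribed dispersion relation $\omega(k):=kc(k)$. For any $\omega$ it conserves the mass, the momentum and the energy:
$$
\int u\,dx,\qquad \int\frac{u^2}{2}dx,\qquad \int\left(\frac{uLu}{2}+\frac{u^3}{6}\right)dx.
$$
Four choices of $\omega$ are known to give integrable equations:
\begin{gather}\label{eq:list}
\omega=Ak^3,\qquad \omega=Ak^2\coth\delta k,\qquad \omega=Ak|k|,\qquad \omega=\frac{A}{k}\qquad (A\ne 0,\ \delta>0).
\end{gather}
These are the KdV equation, the Intermediate Long Wave (ILW) equation (see \cite{SAK79}), the Benjamin-Ono equation and the reduced Ostrovsky equation (see \cite{GHJ12}). Adding a multiple of $k$ to $\omega$ amounts to passing to a moving frame.

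In this paper we study the question whether there are any others. The dispersion relations that occur in applications are analytic for $k\ne 0$, but they are often singular at $k=0$. We will call $\omega$ \emph{admissible}, if it is odd, real analytic on $(0,\infty)$, not a multiple of $k$, and belongs to one of the following types.
\begin{itemize}
\item[(I)] $\omega$ extends to a continuously differentiable function on $\mbR$.
\item[(II)] $|c(k)|\to\infty$ and $k\omega'(k)/\omega(k)\to\beta\in(0,1]$, as $k\to 0$.
\item[(III)] $k\omega'(k)/\omega(k)\to\beta\in(-\infty,0)$, as $k\to 0$.
\end{itemize}
In type (I) no asymptotic expansion at the origin is required. By a conservation law we mean a formal power series in $u$ whose terms are multilinear functionals with continuous Fourier kernels, the quadratic kernel being analytic for $k\ne 0$ (Definition~\ref{definition:law}). It is called trivial, if it is a linear combination of the three quantities above. Our main result is the following.

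\begin{theorem}\label{theorem:main}
Let $\omega$ be admissible. Equation~\eqref{eq:Whitham} has a nontrivial conservation law if and only if, up to adding a multiple of $k$, the function $\omega$ belongs to the list~\eqref{eq:list}.
\end{theorem}

For the remaining $\omega$ we prove a little more: a quadratic functional that is not a combination of the quadratic parts of the momentum and of the energy cannot be completed to a quantity conserved up to $O(u^6)$.

\begin{corollary}\label{corollary:examples}
Equation~\eqref{eq:Whitham} has only trivial conservation laws in the following cases.
\begin{enumerate}
\item The fractional KdV equation, $\omega=k|k|^\alpha$, for every real $\alpha\notin\{-2,-1,0,1,2\}$.
\item The Whitham equation for water waves with any surface tension $T\ge 0$, in finite or infinite depth: $\omega=\sqrt{(1+Tk^2)k\tanh k}$ or $\omega=\sqrt{k+Tk^3}$, for $k>0$.
\item The Benjamin, Kawahara, Ostrovsky and Fornberg-Whitham equations: $\omega=k^3+Bk|k|$, $k^3+Bk^5$, $k^3+B/k$ with $B\ne 0$, and $\omega=k/(1+k^2)$.
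\end{enumerate}
\end{corollary}

The values $\alpha=-2,1,2$ are in the list, and $\alpha=0$ gives the Hopf equation. For $\alpha=-1$ see Section~\ref{section:complements}.

Our starting point is a rigidity statement found by A.~Buryak (\cite{Bur15}) in his proof that the Hodge integrals are governed by the ILW equation. He considered a symbol $c(k)$ that is a formal power series in $k^2$ with a nonzero coefficient of $k^2$. He showed that, if $\int u^4dx$ deforms to a conserved local functional, then two Taylor coefficients of $c$ determine all the others (\cite[Proposition 4.3]{Bur15}). An explicit conserved functional of the ILW equation (\cite[Proposition 4.2]{Bur15}) then identifies the answer. We follow the same plan. In \cite{Bur15} the reduction to power series comes from a polynomiality theorem. Here nothing of this kind is available, and our main task is to \emph{deduce} from a single conservation law how $\omega$ behaves at the origin.

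The formal theory has been developed much further, see \cite{ALM15,DLYZ16} and the recent proof of the Hodge universality conjecture at nonzero dispersion by F.~Hern\'andez Iglesias (\cite{Her26}). It deals with differential polynomials, so it does not apply to the Benjamin-Ono, reduced Ostrovsky or fractional KdV equations. The symmetry approach gives classification results for homogeneous polynomial equations (\cite{SW98}) and for certain classes of nonlocal ones (\cite{MN02,MN03}). An individual symbol that is smooth at the origin can be tested by the normal form method (\cite{HK09}). For analytical and numerical studies of the Whitham equation see \cite{KLPS18,KMV17}. We are not aware of an earlier classification in which the symbol is an arbitrary function that is allowed to be singular.

Two more ideas are borrowed. The first is due to V.~Zakharov and E.~Schulman (\cite{ZS88}): an additional conservation law forces the interaction coefficients to vanish on resonances. Five-wave resonances were used in this way for deep water waves in \cite{CW95,DLZ95}. The second is to extract information from such a condition by degenerating the wave numbers. This is standard for scattering amplitudes, and it was applied to the classification of relativistic scalar fields in \cite{GMSVZ19}. Our degenerations describe short waves on a long wave background, a situation that also underlies the integrability test of \cite{Kam24}.

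\begin{remark}
Theorem~\ref{theorem:main} does not cover the borderline case $k\omega'/\omega\to 0$, which includes the dispersion relations with a jump at the origin. In this class we treat only $\omega=\sgn k$, and only at the level of quadratic parts.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{section:laws} contains the definitions of conservation laws and of five-wave resonances.

In Section~\ref{section:reformulation} Theorem~\ref{theorem:main} is reduced to four propositions. Their proofs occupy Sections~\ref{section:pr1}--\ref{section:pr4}.

In Section~\ref{section:complements} we weaken the analyticity assumption on the quadratic kernel for type (I), and we discuss the case $\omega=\sgn k$.

Two computations are postponed to the appendices.


\section{Conservation laws and resonances}\label{section:laws}

Throughout the paper $v:=\omega'$ is the group velocity. It is an even function. If $\omega$ is admissible, then $v$ is not constant on any interval.

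\subsection{Conservation laws}

For $n\ge 2$, let $X_n$ be the set of points $(k_1,\ldots,k_n)\in\mbR^n$ such that $\sum k_i=0$ and no proper nonempty subsum vanishes. Write $u(x)=\int\widehat u(k)e^{ikx}dk$ and consider a series
$$
\oF=2\pi\sum_{n\ge 2}\frac{1}{n!}\int_{X_n}F_n(k_1,\ldots,k_n)\,\widehat u(k_1)\cdots\widehat u(k_n)\,dk_1\cdots dk_{n-1}
$$
with symmetric kernels $F_n$. We omit the linear term, which is a multiple of the mass. Equation~\eqref{eq:Whitham} reads $\d_t\widehat u=-i\omega\widehat u-\frac{ik}{2}\widehat u*\widehat u$. Let us differentiate $\oF$ term by term and symmetrize. The vanishing of the kernel of degree $n$ in $\d_t\oF$ is the equation
\begin{gather}\label{eq:kernel}
\left(\sum_{i=1}^n\omega(k_i)\right)F_n(k_1,\ldots,k_n)+\sum_{i<j}(k_i+k_j)F_{n-1}(k_i+k_j,k_1,\ldots,\widehat{k_i},\ldots,\widehat{k_j},\ldots,k_n)=0.
\end{gather}
Note that merging two coordinates sends $X_n$ to $X_{n-1}$.

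\begin{definition}\label{definition:law}
A \emph{conservation law} is a sequence of continuous symmetric functions $F_n$ on $X_n$, $n\ge 2$, such that $F_2$ is real analytic and~\eqref{eq:kernel} holds on $X_n$ for all $n\ge 3$.
\end{definition}

We impose no growth or convergence conditions, and the kernels may be singular where a subsum vanishes. Thus, the definition allows densities that are power series in $u$ and its derivatives, as well as expressions containing $L$, $\d_x^{-1}$ or the Hilbert transform. It excludes kernels with poles along $\sum\omega(k_i)=0$. Such kernels carry no information, since with them~\eqref{eq:kernel} could be solved for any $F_2$.

The real and the imaginary parts of a conservation law are conservation laws, so we assume that the kernels are real. Equations~\eqref{eq:kernel} do not change, if we add a multiple of $k$ to $\omega$. Let
$$
\nu(k):=kF_2(k,-k).
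$$
This is an odd function. It is equal to $k$ for the momentum and to $\omega$ for the energy. For $n=3$, equation~\eqref{eq:kernel} says that
\begin{gather}\label{eq:three}
\left(\sum\omega(k_i)\right)F_3=\sum\nu(k_i).
\end{gather}

\begin{lemma}\label{lemma:trivial}
Let $\omega$ be admissible. A conservation law is trivial if and only if $\nu$ is a linear combination of $k$ and $\omega$.
\end{lemma}
\begin{proof}
Only the ``if'' part needs a proof. Subtracting a trivial law, we may assume that $F_2=0$. If $F_{n-1}=0$, then $\left(\sum\omega(k_i)\right)F_n=0$. The first factor does not vanish on any open subset of $X_n$, because otherwise $v(k_1)=v(k_2)$ for all $(k_1,k_2)$ in an open subset of $\mbR^2$. By continuity, $F_n=0$.
\end{proof}

\subsection{Five-wave resonances}

Let
$$
\Delta(a,b):=\omega(a+b)-\omega(a)-\omega(b),\qquad P(a,b):=\frac{a+b}{\Delta(a,b)}.
$$
We have $P(-a,-b)=P(a,b)$. For a point $k\in X_5$ and a pair $I=\{i,j\}$, we put $k_I:=k_i+k_j$, $\Delta_I:=\Delta(k_i,k_j)$ and $P_I=P_{ij}:=P(k_i,k_j)$.

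A point $k\in X_5$ will be called a \emph{regular resonance}, if $\sum\omega(k_i)=0$, all $\Delta_I$ are nonzero, and the numbers $v(k_i)$ are not all equal. Its \emph{amplitude} is
\begin{gather}\label{eq:amplitude}
S(k):=\sum_{\{I,J\}}P_IP_J,
\end{gather}
where the sum is over the $15$ unordered couples of disjoint pairs in $\{1,\ldots,5\}$. These notions are not affected by adding a multiple of $k$ to $\omega$.


\section{Reformulation of Theorem~\ref{theorem:main}}\label{section:reformulation}

We will derive the theorem from the following four statements.

\begin{proposition}\label{proposition:pr1}
For each $\omega$ in the list~\eqref{eq:list}, equation~\eqref{eq:Whitham} has a nontrivial conservation law.
\end{proposition}

\begin{proposition}\label{proposition:pr2}
Let $\omega$ be admissible, and let $F_2,\ldots,F_5$ satisfy~\eqref{eq:kernel} for $n=3,4,5$. Suppose that $\nu$ is real analytic on $(0,\infty)$ and is not a linear combination of $k$ and $\omega$. Then $S=0$ at all regular resonances.
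\end{proposition}

\begin{proposition}\label{proposition:pr3}
Let $\omega$ be admissible of type (I), and suppose that $S=0$ at all regular resonances. Then, up to adding a multiple of $k$, $\omega$ is one of the first three functions in~\eqref{eq:list}.
\end{proposition}

\begin{proposition}\label{proposition:pr4}
Let $\omega$ be admissible of type (II) or (III), and suppose that $S=0$ at all regular resonances. Then, up to adding a multiple of $k$, $\omega=A/k$.
\end{proposition}

Proposition~\ref{proposition:pr1} is the ``if'' part of Theorem~\ref{theorem:main}. Conversely, by Lemma~\ref{lemma:trivial}, a nontrivial conservation law satisfies the assumptions of Proposition~\ref{proposition:pr2}. Hence $S=0$, and we apply Proposition~\ref{proposition:pr3} or~\ref{proposition:pr4}. Only the equations with $n\le 5$ are used in these three propositions, which gives the statement made after the theorem. All the functions in Corollary~\ref{corollary:examples} are admissible, and none of them is in the list, so the corollary follows as well.


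\section{Proof of Proposition~\ref{proposition:pr1}}\label{section:pr1}

The conservation laws below are known. We include the verification, because it is short.

For the first three equations we take the functional
$$
\oF=\int\left(\frac{u^4}{24}+\frac{u^2Lu}{4}+\frac{uMu}{2}\right)dx,
$$
where $M$ is a multiplier with an even symbol $m(k)$. For the ILW equation it will coincide, up to trivial terms, with the Hamiltonian $\overline h_2$ of \cite{Bur15}. The kernels are $F_4=1$, $F_3=\frac12\sum c(k_i)$ and $F_2=m$. For $n\ge 4$, equation~\eqref{eq:kernel} holds for any even $c$, as a consequence of $\sum k_i=0$. It remains to satisfy
$$
\frac12\left(\sum\omega(k_i)\right)\left(\sum c(k_i)\right)=\sum k_im(k_i),\qquad k_1+k_2+k_3=0.
$$
For $c=Ak^2$ we take $m=\frac35A^2k^4$, since $5\sum k_i^3\sum k_i^2=6\sum k_i^5$. Let $c=Ak\,t(k)$, where $t=\coth\delta k$ or $t=\sgn k$, and let $t_i:=t(k_i)$. In both cases $t_1t_2+t_1t_3+t_2t_3=-1$. Therefore,
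$$
\left(\sum k_i^2t_i\right)\left(\sum k_it_i\right)=\sum k_i^3t_i^2-k_1k_2k_3\sum_{i<j}t_it_j=\sum k_i^3\left(t_i^2+\frac13\right),
$$
and we take $m=\frac12c^2+\frac16A^2k^2$. In all three cases $m$ grows faster than $c$ at infinity, so the law is nontrivial.

For $\omega=A/k$ we take $F_n=f_n\prod k_i^2$, with constants $f_n$. On $X_n$ we have
$$
\sum_{i<j}\frac{(k_i+k_j)^3}{k_i^2k_j^2}=(3n-4)\sum_i\frac{1}{k_i}.
$$
Thus~\eqref{eq:kernel} holds, if $Af_n=-(3n-4)f_{n-1}$. For $f_2\ne 0$ we get a nontrivial law. It is proportional to the expansion of $\int\left((1-3u_{xx}/A)^{1/3}-1\right)dx$, see \cite{GHJ12}.


\section{Proof of Proposition~\ref{proposition:pr2}}\label{section:pr2}

For $k\in X_5$, let $N:=\sum\nu(k_i)$ and $N_I:=\nu(k_I)-\sum_{i\in I}\nu(k_i)$.

\begin{lemma}\label{lemma:NS}
At every regular resonance we have $NS=0$.
\end{lemma}
\begin{proof}
Denote by $F_I$ the value of $F_4$ at the point obtained by merging the pair $I$. For disjoint pairs $I$ and $J$, denote by $F_{I,J}$ the value of $F_3$ at the point obtained by merging both. If $J=\{j,l\}$, then~\eqref{eq:three} gives
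$$
(\Delta_I+\Delta_J)F_{I,J}=N_I+N_J+N,\qquad F_3(-k_J,k_j,k_l)=\frac{N_J}{\Delta_J}.
$$
Equations~\eqref{eq:kernel} with $n=4$ and $n=5$ take the form
$$
\Delta_IF_I+\sum_{J:\,J\cap I=\emptyset}k_J\left(F_{I,J}-\frac{N_J}{\Delta_J}\right)=0,\qquad \sum_Ik_IF_I=0.
$$
We substitute the first equation into the second and combine the terms $(I,J)$ and $(J,I)$:
$$
0=\sum_{\{I,J\}}P_IP_J\bigl((\Delta_I+\Delta_J)F_{I,J}-N_I-N_J\bigr)=NS.\qedhere
$$
\end{proof}

Suppose that $S\ne 0$ at some regular resonance. We may assume that $v(k_1)\ne v(k_2)$ there. Near this point the resonances form a manifold with coordinates $k_3,k_4,k_5$, and $N$ vanishes on it by the lemma. Hence the vector $(\nu'(k_i))_i$ is a linear combination of $(1,\ldots,1)$ and $(v(k_i))_i$. In other words, the five points $\gamma(k_i)$ of the plane curve
$$
\gamma(k):=(v(k),\nu'(k))
$$
lie on a nonvertical line. Fix $k_4$ and $k_5$ with $v(k_4)\ne v(k_5)$, and let $k_3$ vary. We see that $\nu'=x+yv$ on an interval, for some constants $x,y$. By analyticity and parity,
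$$
\nu(k)=xk+y\omega(k)+z\sgn k,\qquad k\ne 0,
$$
for a constant $z$. Then $0=N=z\sum\sgn k_i$. A sum of five signs is not zero, so $z=0$. This contradicts the assumption on $\nu$.


\section{Proof of Proposition~\ref{proposition:pr3}}\label{section:pr3}

The proof has four steps. In Section~\ref{subsection:one long wave} we let one of the five wave numbers tend to zero; this part is valid for all types. In Section~\ref{subsection:functional equation} we obtain a functional equation for $\omega$. In Section~\ref{subsection:origin} we show that, apart from the Benjamin-Ono case, it forces $\omega$ to be analytic at the origin. In Section~\ref{subsection:Taylor} we determine the Taylor coefficients.

\subsection{One long wave}\label{subsection:one long wave}

It is convenient to allow the frequencies to be independent of the wave numbers. For five pairs $(k_i,e_i)$ with $\sum k_i=\sum e_i=0$, we put
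$$
P_{ij}:=\frac{k_i+k_j}{\omega(k_i+k_j)-e_i-e_j}.
$$
This agrees with the previous notation, if $e_i=\omega(k_i)$. We group the terms of~\eqref{eq:amplitude} as follows:
$$
S=S_{12|34}+S_{13|24}+S_{14|23},\qquad S_{I|J}:=P_IP_J+P_J\sum_{i\in I}P_{i5}+P_I\sum_{j\in J}P_{j5}.
$$
The next lemma expresses the Galilean invariance of~\eqref{eq:Whitham}.

\begin{lemma}\label{lemma:Galilean}
Suppose that $k_5=0$, $e_5\ne 0$, and that $P_I$ and $P_J$ are defined and nonzero. If we put $P_{i5}=-k_i/e_5$ for $i\le 4$, then $S_{I|J}=0$.
\end{lemma}
\begin{proof}
We have $k_J=-k_I$ and $\frac{1}{P_I}-\frac{1}{P_J}=\frac{e_5}{k_I}$. Hence $P_IP_J=\frac{k_I}{e_5}P_J+\frac{k_J}{e_5}P_I$.
\end{proof}

Note that the value $P_{i5}=-k_i/e_5$ is the one given by the definition, if $e_i=\omega(k_i)$.

Let $0<b<a$. We write $v_a=v(a)$, $v_a'=v'(a)$, and so on, and we put
$$
w:=v_b-v_a,\qquad G:=P(a,b)+P(a,-b).
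$$
The pair $(a,b)$ will be called \emph{generic}, if $w\ne 0$ and $\Delta(a,\pm b)\ne 0$. For a generic pair consider the configuration
\begin{gather}\label{eq:configuration}
k_{1,2}=\pm a+\frac p2,\qquad k_{3,4}=\pm b+\frac q2,\qquad e_i=\omega(k_i)\ \ (i\le 4),\qquad (k_5,e_5)=(s,e).
\end{gather}
By the implicit function theorem, the conditions $\sum k_i=\sum e_i=0$ define $p$ and $q$ as analytic functions of $(s,e)$ near the origin, and
\begin{gather}\label{eq:pq}
p=\frac{e-v_bs}{w}+\ldots,\qquad q=\frac{v_as-e}{w}+\ldots,
\end{gather}
where the dots denote terms of degree at least $3$.

\begin{lemma}\label{lemma:limit}
Fix a number $\xi\ne v_a,v_b$, and let
$$
g(k):=\frac{k}{v(k)-\xi},\qquad Q_a:=\frac{1}{v_a-\xi}-\frac{1-g_av_a'}{w},\qquad Q_b:=\frac{1}{v_b-\xi}+\frac{1-g_bv_b'}{w}.
$$
If $e=\xi s$ and $s\to 0$, then
\begin{gather}\label{eq:limits}
P_{15}+P_{25}\to Q_a,\qquad P_{35}+P_{45}\to Q_b,\qquad S_{13|24}+S_{14|23}\to(g_a\d_a+g_b\d_b+Q_a+Q_b)G.
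\end{gather}
\end{lemma}
\begin{proof}
For $i\le 4$, we have $\omega(k_i+s)-\omega(k_i)=sv(k_i+\frac s2)+O(s^3)$. Therefore,
$$
P_{i5}=\frac{g(k_i+\frac s2)}{s}+\frac{1}{2(v(k_i)-\xi)}+O(s).
$$
Since $k_{1,2}+\frac s2=\pm a-\frac q2$, $k_{3,4}+\frac s2=\pm b-\frac p2$ and $(v-\xi)g'=1-gv'$, formulas~\eqref{eq:pq} give
$$
P_{15},P_{25}=\pm\frac{g_a}{s}+\frac{Q_a}{2}+O(s),\qquad P_{35},P_{45}=\pm\frac{g_b}{s}+\frac{Q_b}{2}+O(s).
$$
This proves the first two limits.

Let $P=P(a,b)$ and $W:=\lim\frac1s(p\d_a+q\d_b)$. Then $P_{13},P_{24}=P\pm\frac s2WP+O(s^2)$, and so
$$
S_{13|24}\to P^2-(g_a+g_b)WP+(Q_a+Q_b)P.
$$
We have $W(a+b)=-1$ and $W(\omega(a)+\omega(b))=-\xi$. Hence the vector field
$$
V:=g_a\d_a+g_b\d_b+(g_a+g_b)W
$$
satisfies $V(a+b)=0$ and $V\Delta(a,b)=-(a+b)$, which gives $VP=P^2$. Thus, the limit of $S_{13|24}$ is $(g_a\d_a+g_b\d_b+Q_a+Q_b)P$. The term $S_{14|23}$ is obtained by replacing $b$ with $-b$.
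\end{proof}

\subsection{A functional equation}\label{subsection:functional equation}

Let $\omega$ be of type (I). We subtract a multiple of $k$ to get $v(0)=0$. Then $c(k)\to 0$ as $k\to 0$. Denote by a dot the derivative $k\frac{d}{dk}$, and let
$$
\sigma:=\frac{\dot v}{v}.
$$

Take a generic pair with $v_av_b\ne 0$. After multiplication by $s$, the three expressions in~\eqref{eq:limits} become analytic functions of $(s,\xi)$ near $(0,0)$. By Lemma~\ref{lemma:limit}, these functions vanish at $s=0$. So the expressions themselves are analytic, and the limits~\eqref{eq:limits} with $\xi=0$ remain valid along the curve $e=\omega(s)$, on which $\xi=c(s)\to 0$.

On this curve, for small $s>0$, the configuration~\eqref{eq:configuration} is a regular resonance. Indeed, by~\eqref{eq:pq}, the ratios $p/s$ and $q/s$ have nonzero limits. Moreover, $\Delta_{i5}/s\to v(k_i)|_{s=0}\ne 0$, $P_{12}\to-1/v_a$ and $P_{34}\to-1/v_b$. Passing to the limit in $S=0$, we obtain
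$$
\left(\frac{a}{v_a}\d_a+\frac{b}{v_b}\d_b+Q_a+Q_b\right)G+\frac{1}{v_av_b}-\frac{Q_a}{v_b}-\frac{Q_b}{v_a}=0,
$$
where $Q_a$ and $Q_b$ are taken at $\xi=0$. After multiplication by $v_b$ this becomes
\begin{gather}\label{eq:functional}
\frac{av_b}{v_a}\d_aG+b\d_bG+\left(1+\frac{v_b}{v_a}+\frac{\sigma_av_b}{w}\right)G-\frac{\sigma_a}{w}-\frac{2}{v_a}+\frac{bv_b'}{w}\left(\frac{1}{v_a}-G\right)=0.
\end{gather}
If $v_a\ne 0$, then the pair $(a,b)$ is generic for all small $b>0$. By continuity, \eqref{eq:functional} holds for all such $b$, including the zeros of $v$. From now on we use only equation~\eqref{eq:functional}.

Introduce the functions
$$
Y_1:=1-\sigma,\qquad Y_2:=2(\sigma-1)(\sigma-2)-\dot\sigma,\qquad Y_3:=\frac{v}{4k^2}\bigl(\sigma(\sigma+2)+(\sigma-1)\dot\sigma-\ddot\sigma\bigr).
$$

\begin{lemma}\label{lemma:expansion}
Fix $a>0$ with $v_a\ne 0$. For small $b>0$, equation~\eqref{eq:functional} multiplied by $v_a^2$ has the form
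$$
(Y_1(a)+R_1)\,bv'(b)+Y_2(a)v(b)+Y_3(a)b^2+R_2=0,
$$
where $R_j$ is a convergent power series in $b^2$, $c(b)$, $v(b)$ without terms of degree less than $j$.
\end{lemma}
\noindent The proof is a direct expansion, see Appendix~\ref{appendix:expansion}.

\subsection{Behaviour at the origin}\label{subsection:origin}

If $\sigma\equiv 1$, then $\omega=Ak|k|$. Suppose this is not the case. Let $U$ be the set of $a>0$ such that $v_a\ne 0$ and $\sigma_a\ne 1$. Its complement in $(0,\infty)$ is discrete. For $a\in U$ and small $b>0$, Lemma~\ref{lemma:expansion} gives
\begin{gather}\label{eq:BB}
bv'(b)=\lambda(a)v(b)+\kappa(a)b^2+R_a\bigl(b^2,c(b),v(b)\bigr),\qquad \lambda:=-\frac{Y_2}{Y_1},\quad\kappa:=-\frac{Y_3}{Y_1},
\end{gather}
where $R_a$ is a convergent power series without constant and linear terms.

\begin{lemma}\label{lemma:analytic}
Near the origin we have $v(k)=Ck^2y(k)$, where $C\ne 0$ and $y=1+\sum_{n\ge 1}y_nk^{2n}$ is a convergent series.
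\end{lemma}
\begin{proof}
We distinguish two cases.

\emph{Case 1: $\lambda$ is not constant.} Subtract the equations~\eqref{eq:BB} for two points with different values of $\lambda$. By the implicit function theorem, $v(b)=\Psi(b^2,c(b))$, where $\Psi(z,c)$ is analytic near the origin and $\Psi(0,0)=\d_c\Psi(0,0)=0$. Since $v=c+bc'$, in the variable $z=b^2$ we get
$$
2z\frac{dc}{dz}=-c+\Psi(z,c).
$$
Recall the Briot-Bouquet theorem (see e.g. \cite[Section 11.1]{Hil76}): if $f$ is holomorphic near the origin, $f(0,0)=0$, and $\d_cf(0,0)$ is not a positive integer, then the equation $z\frac{dc}{dz}=f(z,c)$ has a unique holomorphic solution vanishing at $z=0$. Let $c_*$ be this solution. The difference $d:=c-c_*$ satisfies $bd'=(-1+o(1))d$ and tends to zero as $b\to 0$. Hence $d=0$ for small $b$. So $v$ is a nonzero convergent series in $k^2$ without constant term. In particular, $\sigma$ tends to a positive even integer $\sigma_0$, and $\dot\sigma,\ddot\sigma\to 0$. If $\sigma_0=2$, we are done.

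\emph{Case 2: $\lambda$ is constant.} Then
$$
\dot\sigma=(\sigma-1)(2\sigma-4-\lambda).
$$
The function $\eta:=\frac{1}{\sigma-1}$ satisfies the linear equation $\dot\eta=(\lambda+2)\eta-2$. So, for some constant $K$,
$$
\eta=\frac{2}{\lambda+2}+Kk^{\lambda+2}\quad(\lambda\ne-2),\qquad \eta=K-2\log k\quad(\lambda=-2).
$$
It follows that $\sigma$ has a limit $\sigma_0$ at the origin, that $\dot\sigma,\ddot\sigma\to 0$, and that
\begin{gather}\label{eq:alternative}
\text{either}\quad\sigma_0=2+\frac\lambda2,\qquad\text{or}\quad\sigma_0=1\ \text{ and }\ \lambda\le-2.
\end{gather}
The inequality $\sigma_0<1$ is possible only for constant $\sigma$. Since $v\to 0$, we have $\sigma_0>0$. If $\sigma_0=2$, then $\lambda=0$ and $\sigma=1+\frac{1}{1+Kk^2}$, and the lemma follows by integration.

It remains to exclude $\sigma_0\ne 2$. In both cases $|v(b)|=b^{\sigma_0+o(1)}$, and $|v|$ increases near the origin. Thus $|c(b)|\le|v(b)|$, and the remainder in~\eqref{eq:BB} is $O(b^4+v(b)^2)$.

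Suppose that $\sigma_0<2$, which can happen only in Case 2. Dividing~\eqref{eq:BB} by $v(b)$ and letting $b\to 0$, we get $\sigma_0=\lambda$. This is incompatible with~\eqref{eq:alternative}.

Suppose that $\sigma_0>2$. Dividing~\eqref{eq:BB} by $b^2$ and letting $b\to 0$, we get $\kappa(a)=0$ for all $a\in U$. So $\sigma(\sigma+2)+(\sigma-1)\dot\sigma-\ddot\sigma=0$. At the origin this gives $\sigma_0(\sigma_0+2)=0$, a contradiction.
\end{proof}

\subsection{Taylor coefficients}\label{subsection:Taylor}

Let us divide~\eqref{eq:BB} by $b^2$ and let $b\to 0$ once more. By Lemma~\ref{lemma:analytic}, we get $C(2Y_1+Y_2)+Y_3=0$. With $\tau:=\dot y/y=\sigma-2$, this is the differential equation
\begin{gather}\label{eq:ODE}
4(2\tau^2-\dot\tau-2)+y\bigl((\tau+2)(\tau+4)+(\tau+1)\dot\tau-\ddot\tau\bigr)=0.
\end{gather}
For $n\ge 1$ and $j=2n$, the coefficient of $k^j$ on the left-hand side is
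$$
-(j-2)(j+1)(j+4)\,y_n+\text{a polynomial in $y_1,\ldots,y_{n-1}$}.
$$
Therefore, $y_1$ determines all the other coefficients. This is the counterpart of \cite[Proposition 4.3]{Bur15}.

Consider the ILW dispersion relation $k^2\coth k-k$. Its group velocity is $k^2y_*(k)$, where $y_*=1-\frac{k^2}{9}+\ldots$. By Propositions~\ref{proposition:pr1} and~\ref{proposition:pr2}, its amplitude vanishes, so $y_*$ satisfies~\eqref{eq:ODE}. This equation is invariant under rescalings of $k$. Hence
$$
y(k)=y_*(\delta k),\qquad\text{where $\delta^2=-9y_1$}.
$$
If $y_1=0$, then $\omega=\frac{C}{3}k^3$. Otherwise, near the origin,
$$
\omega=\frac{C}{\delta^2}\left(\delta k^2\coth\delta k-k\right).
$$
For imaginary $\delta$ the right-hand side has a pole at $k=\pi/|\delta|$, while $\omega$ is analytic on $(0,\infty)$. So we can take $\delta>0$, and the formula holds for all $k$. The proposition is proved.


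\section{Proof of Proposition~\ref{proposition:pr4}}\label{section:pr4}

In both types we have $v\sim\beta c$ and $kc'/c\to\beta-1$ at the origin. In particular, $c(k')\sim c(k)$ if $k\to 0$ and $k'/k\to 1$.

\subsection{Type (II)}

Here $\omega(k)\to 0$. We will show that $S$ cannot vanish identically.

Take a generic pair $(a,b)$ and the configuration~\eqref{eq:configuration} with $s=he$. After multiplication by $e$, the three expressions in~\eqref{eq:limits} become analytic functions of $(e,h)$ near $(0,0)$. By Lemma~\ref{lemma:limit} with $\xi=1/h$, these functions vanish at $e=0$, so the expressions themselves are analytic. At $h=0$ we have $P_{i5}=-k_i/e$, and Lemma~\ref{lemma:Galilean} applies. Hence
\begin{gather}\label{eq:type2}
P_{15}+P_{25}=-\frac pe+O(h),\qquad P_{35}+P_{45}=-\frac qe+O(h),\qquad S_{13|24}+S_{14|23}=hT(e,h),
\end{gather}
where $T$ is analytic. Multiplying the last limit in~\eqref{eq:limits} by $\xi$ and letting $\xi\to\infty$, we find
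$$
T(0,0)=-\left(a\d_a+b\d_b+2-\frac{bv_b'-av_a'}{w}\right)G=-\frac{w}{ab}(a\d_a+b\d_b)\Phi,\qquad\text{where }\Phi:=\frac{abG}{w}.
$$

Now let $e=\omega(s)$ and $s\to 0$. Then $e\to 0$ and $h=1/c(s)\to 0$. We have $p\sim e/w$, $q\sim-e/w$, $\Delta_{i5}\sim-e$ and $P_{12}\sim P_{34}\sim 1/c(p)$. So we obtain regular resonances. Since $\Delta_{12}+\Delta_{34}=\omega(p)+\omega(q)+e$, the first two formulas in~\eqref{eq:type2} give
$$
S_{12|34}=P_{12}P_{34}\left(-\frac{\omega(p)+\omega(q)}{e}+O(hc(p))\right).
$$
Moreover, $\omega(p)+\omega(q)=\omega(p)-\omega(p+s)=O(sc(p))$, because $s/p\to 0$. Thus $S_{12|34}=O(h/c(p))=o(h)$, and the equation $S=0$ implies that $T(0,0)=0$.

We have shown that $(a\d_a+b\d_b)\Phi=0$ at all generic pairs. On the ray through a generic pair, $\Phi$ is a quotient of analytic functions, so it is constant there. Fix $a$ and let $b\to 0$. The pairs $(a,b)$ and $(2a,2b)$ are then generic. Formula~\eqref{eq:G} of Appendix~\ref{appendix:expansion} shows that $G\sim-2/c(b)$, and we have $w\sim\beta c(b)$. Therefore,
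$$
\Phi(a,b)\sim-\frac{2ab}{\beta c(b)^2},\qquad 1=\frac{\Phi(2a,2b)}{\Phi(a,b)}\to 2^{4-2\beta}\ge 4.
$$
This contradiction excludes type (II).

\subsection{Type (III): two long waves}

Here $|\omega(k)|\to\infty$, so a single long wave cannot take part in a resonance with four waves of bounded frequencies. We use two of them.

Fix $k_1,k_2>0$ with $\Delta(k_1,k_2)\ne 0$. For independent variables $s_4,s_5,E$, let
$$
r:=s_4+s_5,\qquad k_3:=-k_1-k_2-r,\qquad \eps:=-\sum_{i\le 3}\omega(k_i),
$$
$$
e_i:=\omega(k_i)\ \ (i\le 3),\qquad (k_4,e_4):=(s_4,E),\qquad (k_5,e_5):=(s_5,\eps-E).
$$
At $r=0$ we have $\eps=\Delta(k_1,k_2)\ne 0$. In this subsection the indices $i,j,l$ run over $\{1,2,3\}$. Put $D_i(s):=\omega(k_i+s)-\omega(k_i)$. If $\{i,j,l\}=\{1,2,3\}$, then
$$
P_{i4}=\frac{k_i+s_4}{D_i(s_4)-E},\qquad P_{i5}=\frac{k_i+s_5}{D_i(s_5)-\eps+E},\qquad P_{jl}=\frac{k_i+r}{D_i(r)-\eps}.
$$
Let $\Sigma:=P_{12}+P_{13}+P_{23}$. Since $\sum(k_i+r)=2r$, we have
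\begin{gather}\label{eq:Sigma}
\Sigma=-\frac r\eps\left(2+\frac1\eps\sum k_iv(k_i)\right)+O(r^2).
\end{gather}

Denote by $\tS$ the sum~\eqref{eq:amplitude} in which $P_{45}$ is replaced by $-s_5/e_4-s_4/e_5$. Then
\begin{gather}\label{eq:splitting}
S=\tS+\left(P_{45}+\frac{s_5}{e_4}+\frac{s_4}{e_5}\right)\Sigma,\qquad
\tS=\sum_{i\ne j}P_{i4}P_{j5}+\sum_i\left(P_{i4}+P_{i5}-\frac{s_5}{e_4}-\frac{s_4}{e_5}\right)P_{jl}.
\end{gather}
The function $\tS$ is analytic in $(s_4,s_5,E^{-1})$ near the origin. By Lemma~\ref{lemma:Galilean}, it vanishes at $s_5=0$ and, symmetrically, at $s_4=0$. The coefficients of $E^0$ and $E^{-1}$ in $\tS$ are zero. With $\phi_i(s):=(k_i+s)D_i(s)$, the coefficient of $E^{-2}$ is
\begin{multline*}
-\sum_{i\ne j}(k_i+s_4)(k_j+s_5)+\sum_i\bigl((k_i+r)\eps-\phi_i(s_4)-\phi_i(s_5)\bigr)P_{jl}=\\
=-6s_4s_5+\sum_i\bigl(\phi_i(r)-\phi_i(s_4)-\phi_i(s_5)\bigr)P_{jl}.
\end{multline*}
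Here we used the identities $\bigl((k_i+r)\eps-\phi_i(r)\bigr)P_{jl}=-(k_i+r)^2$ and $\sum k_i=-r$. Since $\phi_i''(0)=2v(k_i)+k_iv'(k_i)$, we conclude that, as $(s_4,s_5,E^{-1})\to 0$,
\begin{gather}\label{eq:tS}
\tS=-\frac{s_4s_5}{E^2}\left(6+\frac1\eps\sum\bigl(2k_iv(k_i)+k_i^2v'(k_i)\bigr)+o(1)\right).
\end{gather}

Now we put $s_4=s$, $E=\omega(s)$ and let $s\to+0$. The configuration is a resonance, if $\omega(s)-\omega(s-r)=\eps$. For $r=\rho s/E$, the left-hand side tends to $\beta\rho$, uniformly for bounded $\rho$. By the intermediate value theorem, there is a solution with
$$
r\sim\frac{\eps s}{\beta E}.
$$
For small $s$ this resonance is regular, because $r\ne 0$ and $E$, $\omega(r)$, $v(s)$ tend to infinity. We have
$$
s_5\sim-s,\qquad \frac{s_5}{e_4}+\frac{s_4}{e_5}\sim-\frac{2s}{E},\qquad P_{45}=\frac{r}{\omega(r)-\eps}=o\left(\frac sE\right).
$$
Substituting~\eqref{eq:Sigma} and~\eqref{eq:tS} into~\eqref{eq:splitting}, we obtain
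$$
\frac{\eps E^2}{s^2}S\to\mu(k_1)+\mu(k_2)-\mu(k_1+k_2),\qquad\text{where }\mu:=k^2\omega''+\left(2+\frac2\beta\right)k\omega'-\left(6+\frac4\beta\right)\omega.
$$

\subsection{Type (III): conclusion}

The pairs with $\Delta(k_1,k_2)\ne 0$ are dense, since $\d_{k_1}\d_{k_2}\Delta=v'(k_1+k_2)$. So the equation $S=0$ implies that $\mu$ is additive on $(0,\infty)$, i.e., $\mu$ is a multiple of $k$. This is an Euler equation for $\omega$ with the characteristic polynomial
$$
\chi(m)=m(m-1)+\left(2+\frac2\beta\right)m-6-\frac4\beta=(m-2)\left(m+3+\frac2\beta\right).
$$
Let $\theta:=k\omega'/\omega$. Since $k/\omega\to 0$, the equation gives $k\theta'\to-\chi(\beta)$ at the origin. But $\theta$ has a finite limit, so $\chi(\beta)=0$. As $\beta<0$, this means that $\beta=-1$ or $\beta=-2$. The roots of $\chi$ are then $\beta$ and $2$. Therefore, up to adding a multiple of $k$,
\begin{gather}\label{eq:candidates}
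\omega=A|k|^\beta\sgn k+Bk|k|,\qquad A\ne 0,\quad\beta\in\{-1,-2\}.
\end{gather}

\begin{lemma}\label{lemma:three resonances}
Unless $\beta=-1$ and $B=0$, the function~\eqref{eq:candidates} has a regular resonance with $S\ne 0$.
\end{lemma}
\noindent The required resonances are given in Appendix~\ref{appendix:resonances}. With this lemma the proof of Proposition~\ref{proposition:pr4} is complete.


\section{Two complements}\label{section:complements}

\subsection{Differentiable quadratic kernels}

\begin{proposition}
For $\omega$ of type (I), Theorem~\ref{theorem:main} remains true, if $F_2$ is only assumed to be continuously differentiable on $X_2$.
\end{proposition}
\begin{proof}
Suppose that $\omega$ is not in the list. By Sections~\ref{subsection:origin} and~\ref{subsection:Taylor}, the left-hand side of~\eqref{eq:functional} is not identically zero. By analyticity, it is nonzero on a dense set of generic pairs $(a,b)$ with $v_av_b\ne 0$. For such a pair, $S\ne 0$ at the resonances~\eqref{eq:configuration} with $0<s<s_0$, for some $s_0>0$.

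Near each of them we use the coordinates $k_1,k_3,k_5$ and argue as in Section~\ref{section:pr2}. We see that an arc of $\gamma$ around $\gamma(s)$ lies on the line through $\gamma(k_1)$ and $\gamma(k_3)$. An arc determines this line, because $v$ is not locally constant. So the line is the same for all $s\in(0,s_0)$. It contains $\gamma(s)$ for all small $s$, and hence it does not depend on $(a,b)$. Letting $s\to 0$, we find that it contains $\gamma(a)$. Thus, the whole curve $\gamma$ lies on one nonvertical line. We finish as in Section~\ref{section:pr2} and apply Lemma~\ref{lemma:trivial}.
\end{proof}

\subsection{The Burgers-Hilbert equation}

Let $\omega=\sgn k$. There are no five-wave resonances in this case, but four waves are enough to show that the function $\nu$ of any conservation law is a linear combination of $k$ and $\omega$.

Take a point $(k_1,k_2,-k_3,-k_3)\in X_4$ with $0<k_1<k_2$ and $k_3=\frac{k_1+k_2}{2}$. Its frequencies sum to zero. We use the notation $P_I$, $N_I$, $N$ as before. By~\eqref{eq:three}, equation~\eqref{eq:kernel} with $n=4$ reads $\sum_IP_I(N_I+N)=0$. For complementary pairs we have $P_I=P_J$ and $N_I+N_J=-N$. Therefore,
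$$
0=N(P_{12}+P_{13}+P_{14})=N\bigl(-(k_1+k_2)+2(k_3-k_1)\bigr)=-2k_1N.
$$
So $\nu(k_1)+\nu(k_2)=2\nu\left(\frac{k_1+k_2}{2}\right)$, and $\nu$ is affine on $(0,\infty)$, as claimed. Lemma~\ref{lemma:trivial} does not apply here, and we make no claim about conservation laws with zero quadratic part.


\appendix

\section{Proof of Lemma~\ref{lemma:expansion}}\label{appendix:expansion}

Let $D(b):=\frac{\omega(a+b)-\omega(a)}{b}$. By definition,
\begin{gather}\label{eq:G}
G=\frac{a+b}{b\,(D(b)-c(b))}-\frac{a-b}{b\,(D(-b)-c(b))}.
\end{gather}
If we treat $c=c(b)$ as an independent variable, the right-hand side is even and regular in $b$. Thus $G=\cG(a;b^2,c(b))$, where $\cG(a;z,c)$ is analytic near $z=c=0$.

Below $v$, $\sigma$ and their derivatives are evaluated at $a$. We have
$$
\cG(a;0,c)=\frac{2}{v-c}-\frac{av'}{(v-c)^2}.
$$
So $\cG=G_0+G_1c+G_2z+\ldots$, where $G_0=\frac{2-\sigma}{v}$ and $G_1=\frac{2-2\sigma}{v^2}$. Expanding $1/D(b)$ up to $b^3$, we find
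$$
3v^2G_2=-\frac{av'''}{4}+\frac{av'v''}{v}-\frac{3a(v')^3}{4v^2}+\frac{3(v')^2}{2v}-v''.
$$
The formulas
$$
av'=\sigma v,\qquad a^2v''=(\sigma^2-\sigma+\dot\sigma)v,\qquad a^3v'''=\bigl(\sigma(\sigma-1)(\sigma-2)+3(\sigma-1)\dot\sigma+\ddot\sigma\bigr)v
$$
show that $3v^2G_2=Y_3$.

Since $bc'(b)=v_b-c(b)$, we have $b\d_bG=2z\cG_z+(v_b-c)\cG_c$. Hence~\eqref{eq:functional} is linear in $bv_b'$, with coefficients that are analytic in $(z,c,v_b)$ near the origin. The coefficient of $bv'_b$ at the origin is
$$
-\frac1v\left(\frac1v-G_0\right)=\frac{Y_1}{v^2}.
$$
In the remaining part of~\eqref{eq:functional}, the constant term is $G_0+\frac{\sigma-2}{v}=0$. The coefficient of $c$ is $-G_1+G_1=0$, and the coefficient of $z$ is $3G_2=Y_3/v^2$. Finally, the coefficient of $v_b$ is
$$
\frac av\d_aG_0+G_1+\frac{1-\sigma}{v}G_0+\frac{\sigma}{v^2}=\frac{2\sigma^2-6\sigma+4-\dot\sigma}{v^2}=\frac{Y_2}{v^2}.
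$$
The lemma is proved.


\section{Proof of Lemma~\ref{lemma:three resonances}}\label{appendix:resonances}

We may multiply $\omega$ by a nonzero constant and rescale $k$. Both operations preserve regular resonances and multiply $S$ by a nonzero number. In each example below the regularity is seen from the listed values and from the formula for $v$.

\subsection{The case $\beta=-1$, $AB>0$}

We may assume that $\omega=\frac{36}{k}+5k|k|$. The point $(2,2,2,-3,-3)$ is a regular resonance, with
$$
P(2,2)=\frac{4}{13},\qquad P(2,-3)=\frac{1}{22},\qquad P(-3,-3)=\frac{1}{12}.
$$
All the terms of $S$ are positive.

\subsection{The case $\beta=-1$, $AB<0$}

We may assume that $\omega=\frac{18}{k}-5k|k|$. The point $(1,1,6,-4,-4)$ is a regular resonance, with
\begin{gather*}
P(1,1)=-\frac{2}{37},\qquad P(1,6)=-\frac{49}{549},\qquad P(1,-4)=\frac{2}{33},\\
P(6,-4)=\frac{4}{181},\qquad P(-4,-4)=-\frac{32}{667}.
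\end{gather*}
The prime $37$ divides only the first denominator. The terms of $S$ containing $P(1,1)$ add up to
$$
-\frac{2}{37}\left(\frac{8}{181}-\frac{32}{667}\right)=\frac{912}{37\cdot 181\cdot 667}.
$$
Since $37$ does not divide $912$, we have $S\ne 0$.

\subsection{The case $\beta=-2$}

First let $\omega=k^{-2}\sgn k$. Define $x_1<x_2$ by $x_1+x_2=3$ and $x_1x_2=\frac{2\sqrt 7-1}{3}$, so that $x_1=0.5947\ldots$ and $x_2=2.4052\ldots$. Then $x_1^{-2}+x_2^{-2}=3$, and $(1,1,1,-x_1,-x_2)$ is a regular resonance. We have
$$
P(1,1)=-\frac87,\qquad P(-x_1,-x_2)=-\frac{27}{26}.
$$
The numbers $z_i:=P(1,-x_i)$ satisfy $0.051<z_1<0.052$ and $1.053<z_2<1.055$. Therefore,
$$
S=6z_1z_2-\frac{24}{7}\left(z_1+z_2-\frac{27}{26}\right)>0.32-0.24>0.
$$
In the general case, a rescaling makes $|B/A|$ as small as we wish. By the implicit function theorem, this regular resonance survives a small perturbation, and its amplitude remains nonzero.


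\end{document}
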